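\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[margin=2cm,a4paper]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{Rem}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\NC}{\mathit{NC}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Polynomials Preserving Free Infinite Divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arizmendi, Hasebe and Sakuma asked which noncommutative polynomials preserve free infinite divisibility. We give a necessary and sufficient criterion for polynomials of any degree in any number of variables. We show that
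\begin{itemize}
\item it suffices to test shifted compound free Poisson laws with at most $5\ell+2$ jump sizes, where $\ell$ is the number of occurrences of the variable in the polynomial,
\item the preservers of bounded degree in $n$ variables form a computable semialgebraic set, so the problem is decidable,
\item the problem is coNP-hard in degree sixteen.
\end{itemize}
Moreover every preserver is affine modulo the commutator ideal. The main tool is a family of segments in the space of L\'evy measures along which a given value of the $R$-transform of the polynomial stays constant.
\end{abstract}

\maketitle

\section{Introduction}

Infinitely divisible laws are among the best understood objects of Voiculescu's free probability. They have a L\'evy--Khintchine representation \cite{BV} and correspond bijectively to their classical counterparts \cite{BP}. They are also stable under certain nonlinear operations. Arizmendi, Hasebe and Sakuma \cite{AHS} proved this for the commutator and, in the case of symmetric laws, for the square and the anticommutator. They then asked for which polynomials free infinite divisibility is preserved.

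Ejsmont and Lehner \cite{EL} settled the case of quadratic forms. Here the preservers are exactly the sums of commutators, and these are also the forms in which the odd cumulants cancel. In higher degree cancellation is neither necessary \cite[Proposition~4.8]{EL} nor sufficient \cite[Corollary~17.8]{Zhao}. There are further results for particular inputs, such as powers of specific laws \cite{Has} and homogeneous polynomials in $R$-diagonal elements \cite{KPZ}, but to our knowledge no general criterion was known. The difficulty is that infinitely many Hankel inequalities have to hold on an infinite dimensional set of inputs.

This paper treats arbitrary selfadjoint polynomials. The main result, Theorem~\ref{thm:main}, reduces the question to an explicit finite dimensional family of inputs, and then to a condition on an explicit family of algebraic curves. It follows that in each degree and number of variables the preservers are described by finitely many polynomial inequalities in their coefficients, and that these inequalities can be computed (Theorem~\ref{thm:decide}).

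This answer is a criterion and not a list of polynomials, and we show that a description as simple as the quadratic one should not be expected. One half of the quadratic theorem survives, since every preserver is affine modulo the commutator ideal (Proposition~\ref{prop:affine}). Recognizing preservers, however, is coNP-hard already in degree sixteen (Theorem~\ref{thm:hard}).

\section{Preliminaries}

\subsection{Basic notation and terminology}
We work in a von Neumann algebra with a faithful normal tracial state $\tau$ and refer to \cite{NS} for background. Random variables are bounded and selfadjoint, and accordingly their laws have compact support. The open upper and lower half planes are $\C^+$ and $\C^-$. Polynomials $P\in\C\langle x_1,\dots,x_n\rangle$ are always selfadjoint, and $P(X)$ stands for $P(X_1,\dots,X_n)$.

\subsection{Free cumulants and the $R$-transform}
Let $K_m(X)$ denote the free cumulants of $X$. The mixed moments of a free family are
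\begin{equation}\label{eq:mc}
\tau(X_{i_1}\dotsm X_{i_k})=\sum_{\pi}\prod_{B\in\pi}K_{|B|}(X_{i(B)}),
\end{equation}
where $\pi$ runs over those noncrossing partitions in $\NC(k)$ for which $j\mapsto i_j$ has a constant value $i(B)$ on each block $B$.

For a law $\mu$ we write $G_\mu(z)=\int(z-x)^{-1}\,d\mu(x)$ and $F_\mu=1/G_\mu$. Then $\Im F_\mu(z)\ge\Im z$ on $\C^+$. The $R$-transform $R_\mu(g)=\sum_{m\ge1}K_mg^{m-1}$ is characterized by
\[
R_\mu(g)=z-1/g,\qquad g=G_\mu(z),\quad |z|\text{ large}.
\]

\subsection{Free infinite divisibility}
A law is \emph{freely infinitely divisible} (FID) if it has free convolution roots of all orders. Each of the following conditions is equivalent to this; see \cite{BV} and \cite[Lecture~13]{NS}.
\begin{enumerate}[(a)]
\item $R_\mu$ continues analytically to a map $\C^-\to\C^-\cup\R$.
\item All Hankel matrices $[K_{i+j}]_{i,j=1}^m$ are positive semidefinite.
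\item $K_{m+2}=\int t^m\,d\rho(t)$ for $m\ge0$, with a finite positive measure $\rho$ of compact support.
\end{enumerate}
By (b), the class of FID laws is closed under convergence of moments.

Let $\mu$ be FID and put
\[
H(u)=u+R_\mu(1/u)=u+K_1+\int\frac{d\rho(t)}{u-t}.
\]
Then $F_\mu$ maps $\C^+$ conformally onto $\{u\in\C^+\mid\Im H(u)>0\}$, and $H$ is its inverse \cite[Section~4]{BB}. On this set $\int|u-t|^{-2}d\rho(t)<1$. The Cauchy--Schwarz inequality therefore gives $|H(u)-H(u')|\le2|u-u'|$, that is,
\begin{equation}\label{eq:lip}
|F_\mu(z)-F_\mu(z')|\ge\tfrac12|z-z'|,\qquad z,z'\in\C^+.
\end{equation}

\begin{defi}
A polynomial $P$ is a \emph{preserver} if $P(X)$ is FID for every free family $X_1,\dots,X_n$ of FID random variables.
\end{defi}

The class of preservers is stable under $P\mapsto aP+b$ and under substitutions $x_i\mapsto ax_i+b$, where $a,b\in\R$ and $a=0$ is allowed. It is also closed under coefficientwise limits in bounded degree.

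\begin{Rem}
Admitting unbounded inputs leads to the same class. Indeed, by cutting off the L\'evy measure, any FID law is the law of a free sum $X'+X''$, where $X'$ is bounded and FID and the support projection of $X''$ has trace at most $\eps$. The support of $P(X'+X'')-P(X')$ then has trace $O(\eps)$, and weak limits of FID laws are FID.
\end{Rem}

\subsection{Some probability distributions}

\subsubsection{Compound free Poisson laws}
The compound free Poisson law with rate $\lambda$ and jump distribution $\nu$ has cumulants $K_m=\lambda\int t^m\,d\nu(t)$. For $\nu=\delta_1$ it is the free Poisson law. If $\lambda<1$, the latter has an atom of mass $1-\lambda$ at zero, and the remaining mass lies in $[(1-\sqrt\lambda)^2,(1+\sqrt\lambda)^2]$. We denote the free Poisson law of rate one by $\mathsf m$. The free multiplicative convolution $\mathsf m\boxtimes\nu$ is the compound free Poisson law with rate one and jump distribution $\nu$.

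\subsubsection{Laws of finite order}
We say that a random variable has \emph{order at most $L$} if its cumulants are
\[
K_m=\gamma\,\delta_{m,1}+\sum_{k=1}^L\lambda_kt_k^m
\]
with a \emph{drift} $\gamma\in\R$, \emph{jump sizes} $t_k\in\R$ and \emph{rates} $\lambda_k\ge0$. Such variables are FID. Conversely, every FID law is a limit in moments of laws of finite order. To see this, approximate $\rho$ in (c) by finitely supported measures without mass at zero, and adjust the drift.

\subsubsection{Laws with a narrow peak}
The following obstruction will be used twice.

\begin{lemm}\label{lem:peak}
Fix $C>0$ and let $\nu_\eps$ be probability measures on $[1-C\eps,1+C\eps]$. For small $\eps>0$ the law $(1-\eps)\delta_0+\eps\nu_\eps$ is not FID.
\end{lemm}

\begin{proof}
Let $m_k=1+O(\eps)$ be the moments of $\nu_\eps$. Up to errors $O(\eps^3)$ we have
\[
K_2=\eps m_2-\eps^2,\qquad K_3=\eps m_3-3\eps^2,\qquad K_4=\eps m_4-6\eps^2.
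\]
Moreover $m_2m_4-m_3^2=\frac12\iint x^2y^2(x-y)^2\,d\nu_\eps\,d\nu_\eps=O(\eps^2)$. Hence $K_2K_4-K_3^2=-\eps^3+O(\eps^4)$, which is negative for small $\eps$.
\end{proof}

\subsection{Semialgebraic sets}
A subset of $\R^a$ is \emph{semialgebraic over $\Q$} if it is a finite Boolean combination of sets $\{f\ge0\}$, where the $f$ are polynomials with rational coefficients. By the Tarski--Seidenberg theorem, a set defined from such sets by a first order formula is again of this kind, and its description can be computed \cite{BPR}. We also need the following standard fact.

\begin{lemm}\label{lem:comp}
Let $\mathcal X\subseteq\R^a\times\R^b$ be semialgebraic over $\Q$. The set of triples $(\theta,p,p')$ such that $p$ and $p'$ lie in the same connected component of the fibre $\mathcal X_\theta$ is semialgebraic over $\Q$ and can be computed.
\end{lemm}

\begin{proof}
Compute a cylindrical decomposition adapted to $\mathcal X$ in which the coordinates $\theta$ come first \cite[Chapters~5 and~11]{BPR}. Every nonempty fibre of a cell is connected. Say that two such fibres touch if one meets the closure of the other; this is a first order condition on $\theta$. Two points lie in the same component of $\mathcal X_\theta$ if and only if they are joined by a chain of touching fibres of cells of $\mathcal X$. There are only finitely many chains without repetition.
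\end{proof}

\section{A ruling of the space of rates}\label{sec:ruling}

The idea is already visible for the commutator $P=i[x_1,x_2]$. Let $S(g)$ be the primitive of the $R$-transform of $P(X)$. Lemma~\ref{lem:variation} below, together with the cancellation of odd cumulants \cite{NS98}, shows that the derivative of $S(g)$ with respect to the rate of a jump $t$ of $X_1$ has the form $-\log(1-w^2t^2)$, where $w$ does not depend on $t$. However many jump sizes there are, the gradient of $S(g)$ is therefore confined to a manifold of small dimension. Such a function is affine along many lines, and we will use these lines to reach inputs with few jumps.

\subsection{Linearization}
Constant terms are irrelevant, so we write $P=\sum_{w\in W}c_ww$, where $W$ is a finite set of nonempty words. Zero coefficients are allowed. Let $\ell_i$ be the total number of occurrences of $x_i$ in the words of $W$.

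We use the linearization method (see, e.g., \cite{BMS}) in the following elementary form. Start with one vertex, the \emph{root}. For each word $w=x_{i_1}\dotsm x_{i_k}\in W$ attach a directed cycle of length $k$ through the root, using $k-1$ new vertices. Label its edges $i_1,\dots,i_k$, and give the first edge weight $c_w$ and the others weight $1$. Number the vertices $1,\dots,N$ so that the root is $N$ and the other numbers increase along each cycle. Let $A_i\in M_N(\C)$ be the weighted adjacency matrix of the edges labelled $i$. Its rank is at most $\ell_i$.

Put $D=\operatorname{diag}(1,\dots,1,s)$ and $A=\sum_iA_i\otimes X_i$. Applying $\tau$ entrywise, define
\[
M(s)=\sum_{k\ge0}\tau\bigl((DA)^kD\bigr).
\]
Every visit to the root contributes a factor $s$, and a walk returns to the root within a bounded number of steps. Hence $M$ is a well defined power series in $s$, and
\begin{equation}\label{eq:g}
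g:=M_{NN}(s)=\sum_{j\ge0}\tau\bigl(P(X)^j\bigr)s^{j+1}.
\end{equation}
For $s=0$ the matrices $DA_i$, and thus also $M(0)A_i$, are strictly upper triangular.

Let the $X_i$ be free and of finite order, with drifts $\gamma_i$, jump sizes $t_{ik}$ and rates $\lambda_{ik}$. We also allow complex rates, in which case $\tau$ is the tracial functional defined by \eqref{eq:mc}. Put
\[
S(g,\lambda)=\sum_{m\ge1}K_m\bigl(P(X)\bigr)\frac{g^m}{m},\qquad R(g,\lambda)=\partial_gS=\frac1s-\frac1g,
\]
where $s$ and $g$ are related by \eqref{eq:g}. For $\lambda$ in a bounded set the moments \eqref{eq:mc} grow at most exponentially, uniformly in $\lambda$. All these series are therefore holomorphic for such $\lambda$ and small $s$ or $g$. We abbreviate $\partial_{ik}=\partial/\partial\lambda_{ik}$.

\begin{lemm}\label{lem:variation}
For small $s$ we have
\begin{equation}\label{eq:dyson}
M=D+D\sum_iA_i\Bigl(\gamma_i+\sum_k\lambda_{ik}t_{ik}(1-t_{ik}MA_i)^{-1}\Bigr)M
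\end{equation}
and
\begin{equation}\label{eq:variation}
\partial_{ik}S(g,\lambda)=-\log\det(1-t_{ik}MA_i).
\end{equation}
\end{lemm}

\begin{proof}
Expand $M$ by \eqref{eq:mc} and single out the block of the first letter. If it has size $m$ and label $i$, the $m$ intervals following its elements are partitioned independently, and each contributes $M$. Thus
\[
M=D+\sum_{i,m}K_m(X_i)\,DA_i(MA_i)^{m-1}M,
\]
which is the usual equation for the operator valued $R$-transform \cite{Spe}. The spectral radius of $MA_i$ tends to zero with $s$, so summation over $m$ gives \eqref{eq:dyson}.

Next let $\Phi(s,\lambda)=\sum_{k\ge1}\frac1k\Tr\tau((DA)^k)$. Differentiation with respect to $K_m(X_i)$ marks a block of size $m$ and label $i$. The summands are invariant under rotation, and $m$ of the $k$ rotations move an element of the marked block to the first position. We may therefore require the marked block to contain the first position and replace $1/k$ by $1/m$. Summing over the intervals as before, we find that the derivative equals $\frac1m\Tr(MA_i)^m$. Hence
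\[
\partial_{ik}\Phi=\sum_{m\ge1}\frac{t_{ik}^m}{m}\Tr(MA_i)^m=-\log\det(1-t_{ik}MA_i).
\]
Rotation invariance also gives $s\,\partial_s\Phi=\sum_{k\ge1}\tau((DA)^k)_{NN}=M_{NN}(s)/s-1$.

Now consider
\[
\Phi(s,\lambda)+g/s-1-\log(g/s)
\]
as a function of independent variables $s,g,\lambda$. When \eqref{eq:g} holds, its $s$-derivative vanishes and its $g$-derivative is $1/s-1/g$. Under the relation \eqref{eq:g} it also tends to zero with $g$, so it equals $S(g,\lambda)$. Since the $s$-derivative vanishes, $\partial_{ik}S=\partial_{ik}\Phi$.
\end{proof}

The last step is the Legendre duality between the logarithmic potential and the integrated $R$-transform; compare \cite{CBG}.

\subsection{Definition of the ruling}\label{ssec:ruling}
Fix the drifts and a common list $t_1,\dots,t_L$ of distinct nonzero jump sizes, with $L\ge\max_i\ell_i$. Thus $t_{ik}=t_k$ and $\lambda\in\C^{n\times L}$. Let
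\[
\Delta_i(t)=\Delta_i(t;g,\lambda)=1+\sum_{j=1}^{\ell_i}d_{ij}(g,\lambda)\,t^j
\]
be the polynomial which takes the value $\exp(-\partial_{ik}S)$ at $t_k$ for $k=1,\dots,\ell_i$. For small $g$ it equals $\det(1-tMA_i)$, by \eqref{eq:variation} and the bound on the rank of $A_i$. Consequently
\begin{equation}\label{eq:Delta}
\exp(-\partial_{ik}S)=\Delta_i(t_k)\qquad\text{for all }k=1,\dots,L.
\end{equation}
The definition of $\Delta_i$ and the identity \eqref{eq:Delta} involve only the gradient of $S$. They persist under analytic continuation of this gradient, whether or not $M$ can be continued. In particular $\Delta_i(t_k)$ never vanishes.

\begin{defi}
A vector $v\in\C^{n\times L}$ is \emph{flat} at $(g,\lambda)$ if
\begin{equation}\label{eq:flat}
\sum_kv_{ik}\frac{t_k^j}{\Delta_i(t_k;g,\lambda)}=0\qquad(1\le i\le n,\ 1\le j\le\ell_i).
\end{equation}
It is \emph{doubly flat} at $(g,\lambda)$ if
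\begin{equation}\label{eq:dflat}
\sum_kv_{ik}\frac{t_k^j}{\Delta_i(t_k;g,\lambda)^2}=0\qquad(1\le i\le n,\ 1\le j\le2\ell_i).
\end{equation}
\end{defi}

Doubly flat vectors are flat, because $t^j/\Delta_i=t^j\Delta_i/\Delta_i^2$. The next lemma is a version of the classical principle that a degenerate gradient map has affine fibres \cite{HN}. It requires no assumption of constant rank.

\begin{lemm}\label{lem:ruling}
Suppose that an analytic continuation of $S$ is holomorphic near the segment $\{g\}\times[\lambda,\lambda+v]$, and that $v$ is flat at $(g,\lambda)$. Then $R$, all $\partial_{ik}S$ and all $\Delta_i$ are constant on this segment.
\end{lemm}

\begin{proof}
Keep $v$ fixed and denote the left side of \eqref{eq:flat} by $e_{ij}(g,\lambda)$. Let $\partial_v=\sum v_{ik}\partial_{ik}$, and let $\xi$ be $g$ or one of the rates. By \eqref{eq:Delta},
\begin{equation}\label{eq:mixed}
\partial_v\partial_\xi S=-\sum_{i,k}v_{ik}\frac{\partial_\xi\Delta_i(t_k)}{\Delta_i(t_k)}=-\sum_{i,j}e_{ij}\,\partial_\xi d_{ij}.
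\end{equation}
On the other hand $e_{ij}=\sum_kv_{ik}t_k^j\exp(\partial_{ik}S)$. Differentiating this along $v$ and using \eqref{eq:mixed}, we see that the $e_{ij}$ satisfy a homogeneous linear system of ordinary differential equations on the segment. They vanish at its first point and hence on all of it. By \eqref{eq:mixed}, all first derivatives of $S$ are constant there.
\end{proof}

\subsection{Analytic dependence on the rates}
The hypothesis of the main theorem concerns nonnegative rates only, whereas the proof uses complex ones. The passage is provided by a special case of Bernstein's theorem on separately analytic functions \cite{Sic}, whose short proof we include.

\begin{lemm}\label{lem:bernstein}
Let $U_0$ be an open disc with closure in $\C^-$, let $Q=[0,c]^q$, and let $f$ be holomorphic near $\overline{U_0}\times Q$ in $\C\times\C^q$. Suppose that for every $\lambda\in Q$ the function $f(\cdot,\lambda)$ continues analytically to a map $\C^-\to\C^-\cup\R$. Then $f$ continues analytically to a neighbourhood of $\C^-\times Q$.
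\end{lemm}

\begin{proof}
By the Schwarz--Pick lemma applied to $f(\cdot,\lambda)-i$, the continuations are bounded on compact subsets of $\C^-$, uniformly in $\lambda\in Q$. By Vitali's theorem they depend continuously on $\lambda$. Expand $f(g,\cdot)$ in products of Chebyshev polynomials on $Q$. The coefficients $a_\alpha(g)$, $\alpha\in\mathbb N^q$, are integrals over $Q$, so they are holomorphic on $\C^-$ and locally bounded uniformly in $\alpha$. On $\overline{U_0}$ they decay exponentially in $|\alpha|$, since $f$ is holomorphic near $\overline{U_0}\times Q$.

Map $\C^-$ onto the unit disc so that $U_0$ becomes a concentric disc. Hadamard's three circles theorem shows that the $a_\alpha$ decay exponentially on every compact set $K\subset\C^-$. The Chebyshev series therefore converges uniformly on the product of $K$ with a complex neighbourhood of $Q$.
\end{proof}

\section{Preservation of infinite divisibility}

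\subsection{The main result}
We first attach an algebraic curve to a polynomial $P$ and a free family of finite order. Regard \eqref{eq:dyson} as an equation for an unknown pair $(s,M)\in\C\times M_N(\C)$. Let $\Gamma$ be the set of solutions at which all the matrices $1-t_{ik}MA_i$, as well as the Jacobian of the equation with respect to $M$, are invertible. This is a smooth algebraic curve with local coordinate $s$.

The point $o=(0,M(0))$ belongs to $\Gamma$. Indeed, at this point the derivative of the right side of \eqref{eq:dyson} has the form $Y\mapsto\sum_jB_jYC_j$ with strictly upper triangular $B_j$, and is therefore nilpotent. Near $o$ the curve is the graph of $M(s)$, and $g=M_{NN}$ is a local coordinate. Hence the set
\[
\{(s,M)\in\Gamma\mid s\ne0,\ \Im g<0\}
\]
has exactly one connected component with $o$ in its closure. We call it $\Gamma_0$, and we put $r=1/s-1/g$ on $\Gamma_0$.

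\begin{theo}\label{thm:main}
Let $P$ be a selfadjoint noncommutative polynomial in which $x_i$ occurs $\ell_i$ times. The following are equivalent.
\begin{enumerate}[(i)]
\item $P$ preserves free infinite divisibility.
\item $P(X)$ is FID for every free family in which each $X_i$ has order at most $5\ell_i+2$.
\item For every family as in (ii) and all $p,p'\in\Gamma_0$ we have
\[
\Im r(p)\le0\qquad\text{and}\qquad g(p)=g(p')\implies r(p)=r(p').
\]
\end{enumerate}
\end{theo}

The essential implication is (ii)$\implies$(i). We will continue $S$ to larger and larger discs in $\C^-$, for all rates at once, by transporting it along the ruling from the inputs of small order.

\begin{proof}
(i)$\implies$(ii) is trivial.

\medskip
(ii)$\implies$(i). By approximation it suffices to treat a free family of arbitrary finite order. After inserting zero rates we are in the setting of Section~\ref{ssec:ruling}, with some matrix of rates $\lambda^0$. Let $\Lambda$ be the compact convex set of nonnegative $n\times L$ matrices with the same row sums as $\lambda^0$. Let $\Lambda'\subseteq\Lambda$ consist of the matrices with at most $4\ell_i+1$ nonzero entries in row $i$, for each $i$. Put
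\[
V=\{\beta\in\C^{n\times L}\mid\beta_{ik}=0\text{ for }k>\ell_i\}.
\]
Choose $c$ larger than all row sums, and a disc $U_0$ with closure in $\C^-$ so close to zero that $S$ is holomorphic near $\overline{U_0}\times[0,c]^{n\times L}$. Below, $U$ ranges over the hyperbolic discs of $\C^-$ which contain $U_0$ and have the same hyperbolic centre. They are Euclidean discs, and they exhaust $\C^-$.

\smallskip
\emph{Step 1: inputs of small order.} We claim that for each $U$ there is $\eta>0$ such that for all $\tl\in\Lambda'$ the functions
\begin{equation}\label{eq:face}
(g,\beta)\mapsto S(g,\tl+\beta),\qquad(g,\beta)\mapsto\partial_{ik}S(g,\tl+\beta)\quad(\text{all }i,k)
\end{equation}
continue analytically to a neighbourhood of $\overline U\times\{\beta\in V\mid|\beta|\le\eta\}$, and that the continuations depend continuously on $\tl$.

Consider a set of matrix positions with at most $5\ell_i+2$ elements in row $i$, for each $i$. Let $Q$ be the cube of matrices in $[0,c]^{n\times L}$ supported on this set. By (ii), Lemma~\ref{lem:bernstein} applies to the restriction of $R$ to these coordinates. Integrating in $g$, we continue the restriction of $S$ to a neighbourhood of $\C^-\times Q$. Now the support of $\tl$, the positions used by $V$ and one further position $(i,k)$ together form such a set. There are only finitely many cubes, and by the identity theorem different cubes give the same continuations. This proves the claim.

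In particular the polynomials $\Delta_i(t;g,\tl+\beta)$ are defined for these arguments and satisfy \eqref{eq:Delta}.

\smallskip
\emph{Step 2: reaching an input of small order.} Call $U$ \emph{good} if $S$ continues analytically along every path in $U\times\Lambda$, as a function of all its complex variables. This set is convex, so the continuation is single valued. The disc $U_0$ is good.

Let $U$ be good and $(g_0,\lambda)\in U\times\Lambda$. For each $i$ apply Carath\'eodory's theorem to the $L$ points
\[
\bigl(t_k^j/\Delta_i(t_k;g_0,\lambda)^2\bigr)_{1\le j\le2\ell_i}\in\C^{2\ell_i}=\R^{4\ell_i}
\]
with weights $\lambda_{ik}$. We obtain $\tl\in\Lambda'$ such that $\lambda-\tl$ is doubly flat at $(g_0,\lambda)$. The segment $[\lambda,\tl]$ lies in $\Lambda$, so Lemma~\ref{lem:ruling} gives
\begin{equation}\label{eq:same}
R(g_0,\lambda)=R(g_0,\tl),\qquad\Delta_i(\,\cdot\,;g_0,\lambda)=\Delta_i(\,\cdot\,;g_0,\tl).
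\end{equation}
Thus $(g_0,\lambda,\tl)$ belongs to
\[
\mathcal T=\{(g_0,\lambda,\tl)\in\overline U\times\Lambda\times\Lambda'\mid\lambda-\tl\text{ is doubly flat at }(g_0,\tl)\}.
\]
This set is defined in terms of the functions of Step~1 alone, and it is compact.

\smallskip
\emph{Step 3: a uniform radius of analyticity.} For $(g_0,\lambda,\tl)\in\mathcal T$ and complex $(g,\lambda')$ near $(g_0,\lambda)$, consider the following system for $\beta\in V$:
\begin{equation}\label{eq:system}
\sum_k(\lambda'-\tl-\beta)_{ik}\,\frac{t_k^j}{\Delta_i(t_k;g,\tl+\beta)}=0\qquad(1\le i\le n,\ 1\le j\le\ell_i).
\end{equation}
It consists of $\dim V$ holomorphic equations, and $\beta=0$ solves it at $(g_0,\lambda)$. At this point the derivative of the left side in a direction $b\in V$ is
\[
-\sum_{k\le\ell_i}b_{ik}\frac{t_k^j}{\Delta_i(t_k)}-\sum_k(\lambda-\tl)_{ik}\frac{t_k^j\,\partial_b\Delta_i(t_k)}{\Delta_i(t_k)^2}.
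\]
The polynomial $t^j\partial_b\Delta_i(t)$ has degree at most $2\ell_i$ and no constant term, so the second sum vanishes by \eqref{eq:dflat}. The first sum is given by Vandermonde blocks with nonzero column factors. The Jacobian is therefore invertible.

By the implicit function theorem and the compactness of $\mathcal T$ there is $\eps>0$, independent of the triple, such that \eqref{eq:system} has a holomorphic solution $\beta(g,\lambda')$ with $\beta(g_0,\lambda)=0$ on the ball of radius $\eps$ around $(g_0,\lambda)$, staying within the domain of \eqref{eq:face}. On this ball define the holomorphic function
\[
\tilde S(g,\lambda')=S(g,\tl+\beta)+\sum_{i,k}(\lambda'-\tl-\beta)_{ik}\,\partial_{ik}S(g,\tl+\beta),\qquad\beta=\beta(g,\lambda').
\]

Suppose that $g_0\in U$. Then the continuation from Step~2 is holomorphic near $\{g_0\}\times[\tl,\lambda]$, and by the identity theorem it is compatible with \eqref{eq:face}. For $(g,\lambda')$ close enough to $(g_0,\lambda)$, it is also holomorphic near $\{g\}\times[\tl+\beta,\lambda']$. By \eqref{eq:system} the direction of this segment is flat at its first point. Lemma~\ref{lem:ruling} shows that $S$ is affine on the segment, which means that $S(g,\lambda')=\tilde S(g,\lambda')$.

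We conclude that the germ of $S$ at every point of $U\times\Lambda$ extends to the ball of radius $\eps$ around that point.

\smallskip
\emph{Step 4: conclusion.} By convexity, each of these extensions has the germ $S$ at all points of $U\times\Lambda$ inside its ball. Two intersecting balls both contain the midpoint of their centres, so the extensions agree on overlaps. Hence $S$ continues to the $\eps$-neighbourhood of $U\times\Lambda$, and some disc strictly larger than $U$ is good. A disc which is an increasing union of good discs is good as well. Therefore every $U$ is good.

In particular $R(\cdot,\lambda^0)$ continues to $\C^-$. By \eqref{eq:same}, each of its values is a value of $R(\cdot,\tl)$ for some $\tl\in\Lambda'$, and by (ii) it lies in $\C^-\cup\R$. Thus $P(X)$ is FID.

\medskip
(ii)$\iff$(iii). Fix a family of finite order. Near $o$ we have $r=R_{P(X)}(g)$. If $P(X)$ is FID, this identity extends to the connected Riemann surface $\Gamma_0$, and both conditions in (iii) follow.

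Conversely, $g$ is a nonconstant regular function on the irreducible component of $\Gamma$ through $o$. It is therefore a finite unramified covering over $\C\setminus E$ for some finite set $E$, in which we include the images of the points with $s=0$. Since $\C^-\setminus E$ is connected, $\Gamma_0\setminus g^{-1}(E)$ covers all of it. By (iii), $r$ descends to a holomorphic map $\C^-\setminus E\to\C^-\cup\R$. This map omits a half plane, so its singularities are removable. It continues $R_{P(X)}$, and hence $P(X)$ is FID.
\end{proof}

\subsection{Decidability}

\begin{theo}\label{thm:decide}
For all $n$ and $d$, the preservers of degree at most $d$ in $n$ variables form a closed set which is semialgebraic over $\Q$ in the real and imaginary parts of the coefficients. A description of this set can be computed from $n$ and $d$. In particular, there is an algorithm which decides whether a given selfadjoint polynomial with algebraic coefficients preserves free infinite divisibility.
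\end{theo}

\begin{proof}
Closedness was noted after the definition of preservers. Let $W$ be the set of all words of length $1,\dots,d$. Let $\theta$ collect the coefficients of $P$ and, for each $i$, a drift, $5\ell_i+2$ jump sizes and as many nonnegative rates. The condition
\[
(s,M)\in\Gamma,\quad s\ne0,\quad\Im M_{NN}<0
\]
is semialgebraic in $(\theta,s,M)$. The point $o$ is a computable polynomial function of $\theta$, because the series for $M(0)$ terminates.

A point $p$ belongs to $\Gamma_0$ if and only if there are points arbitrarily close to $o$ in the same component as $p$. By Lemma~\ref{lem:comp} this is a first order condition on $(\theta,p)$. So condition (iii) of Theorem~\ref{thm:main} is a first order formula in the coefficients of $P$, and the Tarski--Seidenberg theorem finishes the proof.
\end{proof}

\begin{Rem}
We do not claim that the bound $5\ell_i+2$ is optimal, nor that the algorithm is practical.
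\end{Rem}

\subsection{Preservers and the commutator ideal}
By \cite[Theorem~4.4]{EL}, a selfadjoint quadratic form is a preserver if and only if it is a sum of commutators, that is, if and only if it vanishes when the variables commute. The necessity part extends to all degrees.

\begin{prop}\label{prop:affine}
Every preserver is the sum of a real affine function and an element of the two-sided ideal generated by the commutators $[x_i,x_j]$.
\end{prop}

\begin{proof}
Let $p\in\R[x_1,\dots,x_n]$ be the commutative image of a preserver $P$. We show that all second derivatives of $p$ vanish.

Substitute real constants for all variables but one. This gives a preserver $f(x)$. Suppose that it has degree $k\ge2$ and leading coefficient $a$. Then $x^k=\lim_{b\to\infty}f(bx)/(ab^k)$ is a preserver. Let $Y$ be free Poisson of small rate $\eps$. The law of $1-(1-Y)^k$ has mass $1-\eps$ at zero, and the rest lies within $(3\sqrt\eps)^k\le9\eps$ of $1$. By Lemma~\ref{lem:peak} it is not FID, although $1-Y$ is. Hence $p$ is affine in each variable.

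Now substitute real constants for all variables but two, and call the result $\tilde P(x,y)$. If the mixed derivative of its commutative image is $\alpha\ne0$, then this image equals $\alpha(x-a)(y-b)+c$ for some real $a,b,c$. The limit
\[
\lim_{\eps\to0}\eps^{-2}\bigl(\tilde P(a+\eps x,b+\eps y)-c\bigr)
\]
is a quadratic form with commutative image $\alpha xy$, and it is a preserver. This contradicts the theorem quoted above.
\end{proof}

\subsection{Hardness in degree sixteen}
Let $a_1,\dots,a_n$ be positive integers, and put $a=\sum_ja_j$ and $\delta=(200a^3)^{-2}$. In the variables $x,x',y_1,\dots,y_n$ define
\[
T=i[x,x'],\qquad Z=\delta^{-4}\sum_{j=1}^n(y_j^2-1)^2+2\Bigl(\sum_{j=1}^na_jy_j\Bigr)^2-1.
\]

\begin{theo}\label{thm:hard}
The polynomial $(1+TZT)^2$ is a preserver if and only if $\sum_j\pm a_j\ne0$ for every choice of signs. Consequently it is coNP-hard to decide whether a selfadjoint polynomial of degree sixteen with integer coefficients preserves free infinite divisibility.
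\end{theo}

The construction starts from the fact that $TZT$ always has a compound free Poisson law \cite[Proposition~4.8]{EL}. The outer square makes the sign of $Z$ visible. We need three lemmas. The first is an instance of the problem on powers of FID laws discussed in \cite[Section~4]{Has}, and we prove it by the method of global inversion used in \cite{BBLS,Has}.

\begin{lemm}\label{lem:square}
Let $X$ be compound free Poisson of rate one with jump distribution on $[0,\infty)$. Then $(1+X)^2$ is FID.
\end{lemm}

\begin{proof}
By approximation we may assume that the jump distribution is a finite sum $\sum_j\lambda_j\delta_{t_j}$ with distinct $t_j>0$ and with $\lambda_j>0$. Let $\mu$ be the law of $1+X$ and $\nu$ the law of its square. Both are supported in $[1,\infty)$. The inverse of $F_\mu$ is
\[
H(u)=1+\sum_j\frac{\lambda_ju^2}{u-t_j},\qquad\text{and}\qquad\Im H(u)=\Im u\,\Bigl(1-\sum_j\frac{\lambda_jt_j^2}{|u-t_j|^2}\Bigr).
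\]
Put $k(z)=\int(z+x)^{-1}d\mu(x)$. Then $2zG_\nu(z^2)=G_\mu(z)+k(z)$, and $\Re k(z)>0$ for $\Re z\ge0$. Writing $z=H(u)$ throughout, define
\[
\Omega=\{u\in\C^+\mid\Re z>0\},\qquad f(u)=\frac{2z}{1/u+k(z)}.
\]
The function $f$ is meromorphic near the closure $\overline\Omega$ in the Riemann sphere, and it is real on the real axis. For $u\in\C^+\cap\overline\Omega$ there are two cases.
\begin{enumerate}[(A)]
\item $\Im z>0$. Then $1/u=G_\mu(z)$, so $f(u)=F_\nu(z^2)$.
\item $\Im z\le0$. Since $\sum\lambda_j=1$, we have $|u-t_j|\le t_j$ for some $j$. Hence $\Re u>0$, and the denominator of $f$ has positive real part.
\end{enumerate}

We first locate the poles of $f$ in $\overline\Omega$. There are none in $\C^+$, by (A) and (B). At a real point $u>0$ other than the $t_j$ the denominator is positive, and $f(0)=0$. At a real point $u<0$ we have $0\le z<1$, and $\Im H>0$ at all nearby points of $\C^+$; thus $f(u)=F_\nu(z^2)$ is finite. At $t_j$ there is a simple pole with positive residue $2\lambda_jt_j^3$, so $\Im f<0$ at all nearby points of $\C^+$. Finally $f(u)\sim u^2$ at infinity.

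Let $\Omega_+=\{u\in\Omega\mid\Im f(u)>0\}$. The only pole of $f$ in its closure is $\infty$. At all other boundary points of $\Omega_+$ the function $f$ is real. This is clear for points in $\Omega$ or in $\R$. At the remaining ones $z$ is purely imaginary, so $f$ is real in case (A), while in case (B) we have $\Im f\le0$ and hence $\Im f=0$.

It follows that $f:\Omega_+\to\C^+$ is proper, and so it takes all values equally often. For large $y$ all preimages of $iy$ lie near $\infty$, where there is exactly one, asymptotic to $e^{i\pi/4}\sqrt y$. Thus $f:\Omega_+\to\C^+$ is a conformal bijection.

Put $\phi(\zeta)=H(f^{-1}(\zeta))^2-\zeta$ for $\zeta\in\C^+$. For large $\zeta$ near the imaginary axis we are in case (A), so $\phi$ continues $R_\nu(1/\zeta)$. In case (A) we have $\Im\phi=\Im(z^2-F_\nu(z^2))\le0$. In case (B) we have $\Im z^2\le0$, and again $\Im\phi\le0$. Hence $\nu$ is FID.
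\end{proof}

\begin{lemm}\label{lem:negative}
The polynomial $(1-T^2)^2$ is not a preserver.
\end{lemm}

\begin{proof}
Let $X$ be free Poisson of small rate $\eps$, with support projection $E$. Let $X'$ be standard semicircular and free from $X$, and put $C=EX'(1-E)$. In the algebra compressed by $E$, the operator $CC^*$ has a Marchenko--Pastur law on the interval with endpoints $(\sqrt{1-\eps}\pm\sqrt\eps)^2$. The square of $i[E,X']$ is the orthogonal sum $CC^*+C^*C$. So the law of $i[E,X']$ has mass $2\eps$ within $O(\sqrt\eps)$ of $\{-1,1\}$, and the rest at zero.

Since $\|X-E\|=O(\sqrt\eps)$, the law of $T=i[X,X']$ also has mass $2\eps$ within $O(\sqrt\eps)$ of $\{-1,1\}$. The rest is again at zero, because the range of $T$ lies in the sum of the ranges of $E$ and $X'E$. Thus the law of $1-(1-T^2)^2$ has mass $1-2\eps$ at zero and mass $2\eps$ within $O(\eps)$ of $1$. By Lemma~\ref{lem:peak} it is not FID.
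\end{proof}

\begin{lemm}\label{lem:positive}
Suppose that $\sum_j\pm a_j\ne0$ for every choice of signs. Then $Z(Y)\ge0$ for every free family $Y_1,\dots,Y_n$ of FID random variables.
\end{lemm}

\begin{proof}
Let $I_{\pm}$ be the closed intervals of radius $\delta$ around $\pm1$. For any law $\mu$ we have $|G_\mu(\pm1+i\delta)|\ge\mu(I_\pm)/(2\delta)$. If $\mu$ is FID, then \eqref{eq:lip} gives
\[
1\le|F_\mu(1+i\delta)|+|F_\mu(-1+i\delta)|,
\]
so one of the two intervals has mass at most $4\delta$.

Choose signs $s_j$ such that the spectral projection $E_j$ of $Y_j$ for the interval around $-s_j$ has trace at most $4\delta$. For free projections of traces $\alpha,\beta\le\frac12$ the norm of the product is at most $\sqrt{\alpha(1-\beta)}+\sqrt{\beta(1-\alpha)}$ \cite[Example~3.6.7]{VDN}. Hence $\|E_jE_k\|\le\eta:=4\sqrt\delta$ for $j\ne k$. The sum $E=\sum_jE_j$ has the same norm as the operator matrix $[E_jE_k]$, and therefore $E\le1+n\eta$.

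Put $U_j=s_j(1-2E_j)$, $b_j=s_ja_j$, $\sigma=\sum_jb_j$ and $B=\sum_ja_jU_j$. Then
\[
B^2=\sigma^2(1-E)+\sum_j(\sigma-2b_j)^2E_j+4\sum_{j\ne k}b_jb_kE_jE_k.
\]
By assumption $\sigma$ and all $\sigma-2b_j$ are nonzero integers. Since $|\sigma|\le a$ and $n\le a$, we obtain
\begin{equation}\label{eq:B}
B^2\ge1+(\sigma^2-1)(1-E)-4a^2\eta\ge1-5a^3\eta=\tfrac9{10}.
\end{equation}

Suppose that $\langle Z(Y)\xi,\xi\rangle<0$ for a unit vector $\xi$. Then
\[
\|(Y_j^2-1)\xi\|<\delta^2\quad\text{for all }j,\qquad\Bigl\|\sum_ja_jY_j\xi\Bigr\|^2<\tfrac12.
\]
On the interval around $-s_j$ we have $|y+s_j|\le|y^2-1|$, and off this interval we have $|y-s_j|\le|y^2-1|/\delta$. Hence $\|(Y_j-U_j)\xi\|\le\delta$, and so $\|B\xi\|\le2^{-1/2}+a\delta<0.8$. This contradicts \eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
If $\sum_js_ja_j=0$ for some signs $s_j$, then the substitution $y_j=s_j$ turns our polynomial into $(1-T^2)^2$. By Lemma~\ref{lem:negative} it is not a preserver.

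Otherwise, insert any free family of FID variables. Then $T$ is symmetric and FID \cite{NS98,AHS}. The square of such a variable has law $\mathsf m\boxtimes\sigma$ for a probability measure $\sigma$ on $[0,\infty)$ \cite[Theorem~2.2]{AHS}. The operator $Z$ is free from $T$, and it is positive by Lemma~\ref{lem:positive}. If $\mu_Z$ denotes its law, then $TZT$ has law $\mathsf m\boxtimes(\sigma\boxtimes\mu_Z)$. This is a compound free Poisson law of rate one with jump distribution on $[0,\infty)$, and Lemma~\ref{lem:square} shows that $(1+TZT)^2$ is FID.

Finally, $(1+TZT)^2$ has degree sixteen and integer coefficients, and it can be expanded in time polynomial in the binary length of $(a_1,\dots,a_n)$. The existence of signs with $\sum_j\pm a_j=0$ is the NP-complete problem \textsc{Partition} \cite{Karp}.
\end{proof}

\begin{Rem}
Inequalities cannot be avoided in Theorem~\ref{thm:decide}. The same argument with a constant $z\in\R$ in place of $Z$, together with a rescaling of $x$, shows that $(1+zT^2)^2$ is a preserver if and only if $z\ge0$.
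\end{Rem}

\end{document}
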